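\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Ramanujan's series at algebraic points]{Ramanujan's series $\Phi_{r,s}$ and odd $q$-zeta values at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For odd $r+s,$ the series $\Phi_{r,s}(q)=\sum_{j,m\ge1}j^rm^sq^{jm}$ is a polynomial of weight at most $r+s+1$ in the Eisenstein series $P,Q,R.$ We show that at every algebraic point $0<|q|<1$ infinitely many values with even $r+s$ have no such expression over a given number field, even of weight $(r+s)^{4/3-\varepsilon}.$ The products of these series of weight at most $S$ take values spanning a space of dimension $\gg S^4,$ whereas Nesterenko's theorem gives $S^3.$ We also show that infinitely many odd $q$-zeta values $\zeta_q(k)$ are not polynomials in $Q,R$ of weight at most $k^{3/2-\varepsilon}.$
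\end{abstract}

\maketitle

\section{Introduction}

In 1916, S.~Ramanujan \cite{ra} studied the double series
$$
\Phi_{r,s}=\Phi_{r,s}(q)=\sum_{j=1}^{\infty}\sum_{m=1}^{\infty}j^rm^sq^{jm},\qquad r,s\ge0,\quad |q|<1,
$$
together with the Eisenstein series
$$
P=1-24\Phi_{0,1},\qquad Q=1+240\Phi_{0,3},\qquad R=1-504\Phi_{0,5}.
$$
Give $P,Q,R$ the weights $2,4,6$ and $\Phi_{r,s}$ the weight $r+s+1.$ Ramanujan proved that for odd $r+s$ the series $\Phi_{r,s}$ is a polynomial in $P,Q,R$ with rational coefficients and of weight at most $r+s+1.$ For instance, $288\Phi_{1,2}=Q-P^2.$ The series
$$
\zeta_q(k)=\Phi_{0,k-1}=\sum_{m=1}^{\infty}\frac{m^{k-1}q^m}{1-q^m}
$$
are called $q$-zeta values, and the other $\Phi_{r,s}$ are their derivatives with respect to $\log q.$ For even $k\ge4$ the polynomial expressing $\zeta_q(k)$ involves only $Q$ and $R.$ This is the $q$-analogue of Euler's formula for $\zeta(k).$

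In 1996, Yu.~V.~Nesterenko \cite{ne} proved that the numbers $P(q),Q(q),R(q)$ are algebraically independent for every algebraic $q$ with $0<|q|<1.$ This determines all relations among the values with odd $r+s.$ For the other parity one expects the numbers $\zeta_q(1),\zeta_q(3),\ldots$ to be algebraically independent over $\Q(P,Q,R)$ (see W.~Zudilin \cite{zu}), but the known results are much weaker. If $1/q$ is an integer, then $\zeta_q(1)$ is irrational \cite{er,bo}, and $1,\zeta_q(1),\zeta_q(2)$ are linearly independent \cite{pv}. For the same $q,$ C.~Krattenthaler, T.~Rivoal and W.~Zudilin \cite{krz} obtained the bound
$$
\dim_{\Q}\bigl(\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\cdots+\Q\zeta_q(S)\bigr)\ge\frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\sqrt{S}
$$
for odd $S\to\infty;$ see \cite{jm,fz} for refinements. Such a bound does not separate the two parities. As far as we know, it has remained possible that at some algebraic point all but finitely many of the values $\Phi_{r,s}$ obey a formula of Ramanujan's type. Here we exclude this at every algebraic point.

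For Riemann's zeta function, the algebraic independence of the odd values has recently been announced \cite{oa}. That work concerns periods, and we do not use it. Our numbers are not known to be periods: for algebraic $q$ the curve $\C^*/q^{\Z}$ has a transcendental modular invariant \cite{bdgp}.

Throughout, $\K\subset\C$ is a number field, $q\in\K$ and $0<|q|<1.$ Spans and dimensions are taken over $\K,$ except for spaces that are explicitly complex. We denote by $\mathcal M_W$ the span of the numbers $P^aQ^bR^c$ with $2a+4b+6c\le W,$ by $\mathcal L_S$ the span of $1$ and the numbers $\Phi_{r,s}$ of weight at most $S,$ and by $\mathcal A_S$ the span of all products of the $\Phi_{r,s}$ of total weight at most $S,$ the empty product included. By Nesterenko's theorem,
\begin{equation}
\dim\mathcal M_W\asymp W^3,\qquad W\ge1.
\label{eq01}
\end{equation}
Our results are the following.

\begin{theorem}\label{t1}
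There is a positive constant $c=c(q,\K)$ such that for all $W\ge S\ge1$
\begin{equation}
\dim\bigl((\mathcal L_S+\mathcal M_W)/\mathcal M_W\bigr)\ge\frac{c\,S^2}{W^{3/2}}-1.
\label{eq02}
\end{equation}
Moreover,
\begin{equation}
\dim\mathcal A_S\ge c\,S^4.
\label{eq03}
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
Let $\varepsilon>0.$ For infinitely many pairs $(r,s)$ with even $r+s,$ the number $\Phi_{r,s}(q)$ is not a polynomial in $P(q),Q(q),R(q)$ with coefficients in $\K$ of weight at most $(r+s)^{4/3-\varepsilon}.$
\end{corollary}

The second theorem concerns the $q$-zeta values alone. Products of the even ones with $k\ge4$ are polynomials in $Q,R,$ so they account for only $O(S^2)$ dimensions in weight at most $S.$

\begin{theorem}\label{t2}
Fix a positive integer $k_0$ and $\varepsilon>0.$ Let $\mathcal Z_S$ be the span of the products $\zeta_q(k_1)\cdots\zeta_q(k_\nu),$ $\nu\ge0,$ with all $k_i\ge k_0$ and $k_1+\cdots+k_\nu\le S.$ Then $\dim\mathcal Z_S\ge S^{3-\varepsilon}$ for all sufficiently large $S.$
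\end{theorem}

\begin{corollary}\label{c2}
Let $\varepsilon>0.$ For infinitely many odd $k,$ the number $\zeta_q(k)$ is not a polynomial in $Q(q),R(q)$ with coefficients in $\K$ of weight at most $k^{3/2-\varepsilon}.$
\end{corollary}

\begin{example}
Take $q=1/2,$ $\K=\Q$ and $W=S,$ and put $\sigma_k(n)=\sum_{d\mid n}d^k.$ Among the numbers
$$
\sum_{n=1}^{\infty}\frac{n^j\sigma_{2k}(n)}{2^n},\qquad j,k\ge0,\quad 2j+2k<S,
$$
there are at least $c\sqrt S-1$ that are linearly independent over $\Q$ together with all monomials of weight at most $S$ in $\sum\sigma_1(n)2^{-n},$ $\sum\sigma_3(n)2^{-n}$ and $\sum\sigma_5(n)2^{-n}.$
\end{example}

We do not prove that any of these numbers is transcendental over $\Q(P,Q,R),$ since the proofs need a fixed field $\K$ and a bound on the weight. Also, the exponent in Theorem \ref{t2} is just too small to admit $P$ in Corollary \ref{c2}.

Both proofs use the derivatives of solutions of a $q$-difference system at the points $q,q^2,\ldots,q^n.$ We expand these derivatives in a basis of the space whose dimension is to be bounded, and obtain a matrix over $\K.$ A zero estimate shows that it has full rank, and complex analysis shows that many of its singular values are very small. The argument is thus one of interpolation determinants in the sense of M.~Laurent \cite{la}. The zero estimate is a variant of Shidlovsky's lemma (see \cite{amv} for $q$-difference equations), applied after removing a destabilizing subspace as in \cite{fw}. The slow growth of theta functions on $\C^*$ was used for irrationality proofs in \cite{bw}. For ordinary zeta values, related methods are the combination of derivatives with a zero estimate due to S.~Fischler \cite{fi} and the Hankel determinants of \cite{zu2,fa,flsz}.

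\section{Systems of $q$-difference equations}

Put $\lambda=-\log|q|$ and $h_q=[\K:\Q]\,h(q)>0,$ where $h$ is the absolute logarithmic height. For $k\ge0$ let
$$
\ell_k(t)=\Bigl(t\frac{d}{dt}\Bigr)^k\frac{t}{1-t}=\sum_{m=1}^{\infty}m^kt^m.
$$
This is a polynomial of degree $k+1$ in $1/(1-t).$ The integer $n$ will tend to infinity after all other data have been fixed, and the constants in $O(\cdot)$ may depend on those data. Norms are Euclidean norms in fixed bases, and $V_{\C}=V\otimes_{\K}\C.$

By a {\it system of degree $a$} we mean a finite-dimensional $\K$-space $V$ with an operator $A(t)$ whose matrix in some basis of $V$ is unipotent triangular, with entries that are polynomials over $\K$ of degree at most $a$ in $1/(1-t).$ A subspace $V'\subset V$ is {\it stable} if it is preserved by $A(t)$ for all $t\in\K\setminus\{1\}.$ Then $V/V'$ is again a system of degree $a.$

Fix an integer $J\ge1$ and write $V_J=V\otimes\K[\tau]/(\tau^J).$ For $\varrho>0,$ we call a $\K[\tau]$-submodule $H\subset V_J$ {\it $\varrho$-sparse} if
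$$
\dim(H\cap V'_J)\le\varrho\dim V'\qquad\text{for every stable } V'.
$$
A submodule of a $\varrho$-sparse module is $\varrho$-sparse.

\begin{lemma}\label{l1}
For every submodule $H\subset V_J$ there is a stable subspace $V^0$ with $\dim V^0\le\varrho^{-1}\dim H$ such that the image of $H$ in $(V/V^0)_J$ is $\varrho$-sparse.
\end{lemma}

\begin{proof}
Choose a stable $V^0$ for which $\dim(H\cap V^0_J)-\varrho\dim V^0$ is maximal. Comparison with the zero subspace gives the bound for $\dim V^0.$ Comparison with the stable subspaces containing $V^0$ gives the sparseness.
\end{proof}

Let $A_1=1$ and $A_i(\tau)=A(q^{i-1}e^{\tau})\cdots A(qe^{\tau})$ for $i\ge2.$ We consider only those $n$ for which $K=2\varrho n$ is an integer. For $\eta=(\eta_1,\ldots,\eta_n)\in V_J^n$ define
\begin{equation}
L_h(\eta)=\sum_{i=1}^n\res_{\tau=0}\frac{(q^ie^{\tau})^hA_i(\tau)\eta_i(\tau)}{\tau^J}\in V,
\qquad L=(L_0,\ldots,L_{K-1}).
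\label{eq04}
\end{equation}

\begin{lemma}\label{l2}
If $H$ is $\varrho$-sparse and $n$ is large enough, then $L$ is injective on $H^n.$
\end{lemma}

\begin{proof}
Suppose that $\eta\in H^n,$ $\eta\ne0$ and $L(\eta)=0.$ Let $f\in V\otimes\K(t)$ be the function that vanishes at infinity, has poles only at $q,\ldots,q^n,$ and is such that $tf(t)-\tau^{-J}A_i\eta_i$ is regular at $\tau=0$ when $t=q^ie^{\tau}.$ Then $f\ne0,$ and $L_h(\eta)$ is the sum of the residues of $t^hf(t).$ Hence $f(t)=O(t^{-K-1})$ at infinity.

Put $(\nabla f)(t)=A(t)^{-1}f(qt).$ The $\K(t)$-span of all $\nabla^kf,$ $k\ge0,$ is preserved by $\nabla$ and has a basis $f,\nabla f,\ldots,\nabla^{\nu-1}f$ with $1\le\nu\le\dim V.$ We claim that it equals $V'\otimes\K(t)$ for a stable subspace $V'.$

Order a basis of $\bigwedge^{\nu}V$ so that $\widehat A=\bigwedge^{\nu}A$ is unipotent lower triangular. Let $w(t)$ be the Pl\"ucker vector of the span, with its first non-zero coordinate equal to $1.$ The vectors $w(qt)$ and $\widehat A(t)w(t)$ are proportional and have the same first non-zero coordinate, so
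$$
w(qt)=\widehat A(t)w(t).
$$
Thus a point $t_0\in\C^*\setminus\{1\}$ is a pole of $w$ if and only if $qt_0$ is. One pole in $\C^*$ would therefore produce infinitely many, and $w$ must be a Laurent polynomial. If $k$ is its lowest or highest exponent, then $q^k$ is an eigenvalue of the unipotent matrix $\widehat A(0)$ or $\widehat A(\infty),$ so $k=0.$ Hence $w$ is constant, which proves the claim.

Let $\Delta(t)\ne0$ be the determinant of $f,\ldots,\nabla^{\nu-1}f$ in a basis of $V'.$ It vanishes at infinity to order at least $\nu(K+1).$ For $1\le i\le n$ we have
$$
A_i^{-1}\,(\nabla^kf)(q^ie^{\tau})=A_{i+k}^{-1}\,f(q^{i+k}e^{\tau}),
$$
and the polar part of this vector lies in $\tau^{-J}(H\cap V'_J).$ So all these vectors belong to one $\K[[\tau]]$-lattice that contains $V'[[\tau]]$ with codimension at most $\varrho\nu.$ Since $A_i$ has determinant $1$ on $V',$ the pole of $\Delta$ at $q^i$ has order at most $\varrho\nu.$ The remaining poles of $\Delta$ are among $1,q^{-1},\ldots,q^{-\nu},$ and their orders are bounded independently of $n.$ Counting zeros and poles, we find $\nu(2\varrho n+1)\le\varrho\nu n+O(1),$ which is false for large $n.$
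\end{proof}

\begin{lemma}\label{l3}
Let $H$ be a $\varrho$-sparse module for a system of degree $a,$ and let $\alpha,\chi>0.$ Suppose that for infinitely many $n$ there is a complex subspace of $H_{\C}^n$ of dimension at least $\alpha n$ on which
$$
\|L(\eta)\|\le e^{-\chi n^2+O(n)}\|\eta\|.
$$
Then $\alpha\chi\le h_q\,(2\varrho+a/2)\dim H.$
\end{lemma}

\begin{proof}
Multiplication by $\prod_{j=1}^{i-1}(1-q^je^{\tau})^a$ is an automorphism of $H.$ Its norm and the norm of its inverse are bounded uniformly in $i,$ because the infinite product converges to a unit. So both the hypothesis and the conclusion of Lemma \ref{l2} remain true if we replace $A(t)$ in (\ref{eq04}) by the polynomial matrix $(1-t)^aA(t).$

After this replacement, the entries of the matrix of $L\colon H^n\to V^K$ are polynomials in $q$ of degree at most $Kn+an^2/2.$ At a place $\mathfrak p$ of $\K$ they are bounded by
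$$
C_{\mathfrak p}^n\max(1,|q|_{\mathfrak p})^{(2\varrho+a/2)n^2},
$$
where $C_{\mathfrak p}\ge1$ does not depend on $n$ and equals $1$ for almost all $\mathfrak p.$ By Lemma \ref{l2}, the matrix has a non-zero minor of order $n\dim H.$ At the given embedding $\K\subset\C,$ at least $\alpha n$ singular values of the corresponding square matrix are at most $e^{-\chi n^2+O(n)},$ and the others are at most $e^{O(n)}.$ The product formula for this minor gives
$$
0\le h_q\,(2\varrho+a/2)\,n^3\dim H-\alpha\chi n^3+O(n^2).
$$
It remains to let $n\to\infty.$
\end{proof}

The small singular values will come from the next estimate. We say that a function $f$ holomorphic on $\C^*$ has {\it type $\kappa$} if
$$
|f(t)|\le\exp\bigl(\kappa\lambda j^2/2+O(|j|+1)\bigr)\qquad\text{for}\quad |t|=|q|^{j+1/2},\quad j\in\Z.
$$

\begin{lemma}\label{l4}
Fix functions $f_1,\ldots,f_N$ of type $\kappa>0$ and a circle centered at $0.$ Let $T,T'$ be positive integers, and let $p_1,\ldots,p_N$ be polynomials of degree less than $T'$ with coefficients of modulus at most $1.$ If the Laurent coefficients of $f=\sum p_\nu f_\nu$ with indices $-T\le l<T+T'$ vanish, then on this circle
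$$
|f|\le\exp\Bigl(-\frac{\lambda T^2}{2\kappa}+O(T+T')\Bigr).
$$
\end{lemma}

\begin{proof}
Cauchy's inequality with $j=-\lfloor l/\kappa\rfloor$ bounds the $l$-th Laurent coefficient of $f_\nu$ by $\exp(-\lambda l^2/(2\kappa)+O(|l|+1)).$ The remaining coefficients of $f$ involve only coefficients of the $f_\nu$ with $|l|>T.$ Summing them gives the bound.
\end{proof}

\section{Kronecker's functions}

Write $\sigma f(t)=f(qt)$ and $\delta=t\,d/dt.$ For small $z\ne0$ consider Kronecker's series (see \cite[\S 3]{za})
$$
F(t,z)=\frac1{1-e^z}+\sum_{j=0}^{\infty}\ell_0(q^jt)e^{jz}-\sum_{j=1}^{\infty}\ell_0(q^j/t)e^{-jz}
=-\frac1z+\sum_{b=0}^{\infty}g_b(t)\frac{z^b}{b!}.
$$
The identity $1+\ell_0(t)+\ell_0(1/t)=0$ has two consequences. First, $g_b$ is meromorphic on $\C^*$ with poles only in $q^{\Z},$ and for each $j\in\Z$ the function $\delta^ag_b(t)-j^b\ell_a(q^jt)$ is regular at $q^{-j}.$ In particular, $1$ and the functions $\delta^ag_b$ are linearly independent over $\C.$ Secondly, $F(qt,z)=e^{-z}F(t,z).$ Hence $\sigma^jg_b-g_b$ is a combination of $1,g_0,\ldots,g_{b-1}$ whose coefficients are polynomials in $j$ over $\Q$ of degree at most $b+1.$ Expanding the series at $t=e^{\tau},$ we also find
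\begin{equation}
g_b(e^{\tau})-\sum_{p=0}^{\infty}\bigl(1-(-1)^{b+p}\bigr)\Phi_{b,p}\frac{\tau^p}{p!}\in\tau^{-1}\Q[[\tau]].
\label{eq05}
\end{equation}

For $1\le\kappa\le J$ let $\mathcal U_\kappa$ be the span of $1$ and the functions $\delta^ag_b$ with $0\le a<\kappa,$ $0\le b<J.$ It has dimension $\kappa J+1,$ and its elements have poles of order at most $\kappa.$ The operator $\sigma$ is unipotent on $\mathcal U_\kappa,$ and $\sigma^j$ is a polynomial in $j$ of degree at most $J.$ The function
$$
\theta(t)=\prod_{j=0}^{\infty}(1-q^jt)(1-q^{j+1}/t)
$$
satisfies $\theta(qt)=-\theta(t)/t.$ Therefore $\theta^{\kappa}v$ is holomorphic on $\C^*$ and has type $\kappa$ for every $v\in\mathcal U_\kappa.$

Let $\phi$ be a complex linear combination of products of two elements of $\mathcal U_J.$ We denote by $[\phi]$ the unique combination of $\ell_0,\ldots,\ell_{2J-1}$ for which $\phi-[\phi]$ is regular at $1.$ We denote by $\phi^+$ the part with positive exponents of the Laurent series of $\phi$ in the annulus $|q|<|t|<1.$ Thus
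\begin{equation}
\phi^+(t)=\frac1{2\pi \mathrm{i}}\int_{|\xi|=|q|^{1/2}}\phi(\xi)\,\frac{t}{\xi-t}\,\frac{d\xi}{\xi},\qquad |t|<|q|^{1/2}.
\label{eq06}
\end{equation}
Below, a product of vector spaces means the span of the products of their elements.

\begin{lemma}\label{l5}
Let $\phi=uv$ with $u,v\in\mathcal U_J.$ The coefficients of $\ell_0,\ldots,\ell_{2J-1}$ in $[\phi]$ belong to $\mathcal M_{3J}.$ The coefficients of $1,\tau,\ldots,\tau^{J-1}$ in $\phi^+(qe^{\tau})$ belong to $\mathcal M_{3J}\mathcal L_{5J}.$ Moreover,
\begin{equation}
\phi^+(qt)=(\sigma\phi)^+(t)-[\sigma\phi](t).
\label{eq07}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq05}) and Ramanujan's theorem, the coefficient of $\tau^p$ in $u(e^\tau)$ or $v(e^\tau)$ lies in $\K$ for $-J\le p<0$ and in $\mathcal M_{3J}$ for $0\le p<J.$ This gives the first assertion.

On the circles $|t|=|q|^{1/2-j}$ the function $\phi$ grows only polynomially in $j.$ So in the Cauchy integral for the coefficient of $t^m,$ $m\ge1,$ we may move the contour to infinity, crossing the poles $q^{-j},$ $j\ge0.$ At $q^{-j}$ the function $\phi$ has the same polar part as $[\sigma^{-j}\phi](q^jt),$ which is bounded at infinity and has no other pole. It follows that
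\begin{equation}
\phi^+(t)=\sum_{j=0}^{\infty}[\sigma^{-j}\phi](q^jt),
\label{eq08}
\end{equation}
and this implies (\ref{eq07}). Since $\sigma^{-j}\phi=\sigma^{-j}u\cdot\sigma^{-j}v,$ we have $[\sigma^{-j}\phi](t)=\sum_{m\ge1}c(j,m)t^m$ for a polynomial $c$ with coefficients in $\mathcal M_{3J},$ of degree at most $2J$ in $j$ and less than $2J$ in $m.$ By (\ref{eq08}),
$$
\phi^+(qe^{\tau})=\sum_{p=0}^{\infty}\frac{\tau^p}{p!}\sum_{j,m\ge1}c(j-1,m)\,m^pq^{jm},
$$
which proves the second assertion.
\end{proof}

\section{Construction of the linear forms}

Let $\Omega\subset\C$ be a $\K$-space of finite dimension $\omega\ge1.$ Fix integers $1\le\kappa\le J$ and put
$$
\mathcal P=\Omega\mathcal M_{3J}\mathcal L_{5J},\qquad D=\dim\mathcal P,\qquad
\mathcal V=\mathcal U_\kappa,\qquad N=\dim\mathcal V=\kappa J+1.
$$
The space of functions $X=\Omega\,\mathcal U_J$ has dimension $(J^2+1)\omega.$ We set
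$$
E=X\oplus{\rm Hom}_{\K}(\mathcal V,\mathcal P),\qquad V={\rm Hom}_{\K}(E,\K),
$$
so that $V_{\C}={\rm Hom}_{\K}(E,\C).$ We identify $\mathcal V_{\C}$ with the complex span of $\mathcal V,$ and extend every $\gamma\in{\rm Hom}_{\K}(\mathcal V,\mathcal P)$ to a complex linear form on it.

By Lemma \ref{l5}, for $x\in X$ the expansion $[xv]=\sum_{k<2J}\gamma_{x,k}(v)\ell_k$ defines elements $\gamma_{x,k}\in{\rm Hom}_{\K}(\mathcal V,\mathcal P).$ Consider the operators
$$
U(x,\gamma)=(\sigma x,\gamma\circ\sigma^{-1}),\qquad U_k(x,\gamma)=(0,\gamma_{\sigma x,k})
$$
on $E,$ and let $A(t)$ be the transpose of $U-\sum_{k<2J}\ell_k(t)U_k.$ Since $\sigma$ is unipotent, this makes $V$ a system of degree $2J.$ For $v\in\mathcal V_{\C}$ and $|t|<1$ define $y_v(t)\in V_{\C}$ by
$$
y_v(t)(x,\gamma)=(xv)^+(t)+\gamma(v).
$$
Formula (\ref{eq07}) says that $y_v(qt)=A(t)y_{\sigma v}(t).$ Consequently,
\begin{equation}
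A_i(\tau)\,y_v(qe^{\tau})=y_{\sigma^{1-i}v}(q^ie^{\tau}).
\label{eq09}
\end{equation}

\begin{lemma}\label{l6}
Let $V^0\subset V$ be stable, and suppose that $y_v(q)\in V^0_{\C}$ for some non-zero $v\in\mathcal V_{\C}.$ Then $\dim V^0\ge J^2\omega.$
\end{lemma}

\begin{proof}
The annihilator $E^0\subset E$ of $V^0$ is preserved by $U^{\pm1}$ and by all $U_k,$ and $y_v(q)$ vanishes on it. Let $(x,\gamma)\in E^0$ and $j\in\Z.$ Applying $y_v(q)$ to
$$
U^{-j}U_kU^{j-1}(x,\gamma)=(0,\gamma_{\sigma^jx,k}\circ\sigma^j)
$$
for every $k,$ we get $[\sigma^j(xv)]=0.$ So $xv$ is holomorphic on $\C^*.$ It is also killed by a power of $\sigma-1,$ and its Laurent series shows that it is constant.

Thus the projection $X^0$ of $E^0$ to $X$ lies in the complex line $\C v^{-1}.$ A suitable coordinate with respect to the basis of $\mathcal U_J$ then maps $X^0$ injectively into $\Omega.$ Hence $\dim V^0=\dim E/E^0\ge\dim X/X^0\ge J^2\omega.$
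\end{proof}

To a family $\mathbf v=(v_{i,p})$ of elements of $\mathcal V_{\C},$ where $1\le i\le n$ and $0\le p<J,$ we attach the vector $\eta(\mathbf v)$ with components
\begin{equation}
\eta_i=\sum_{p=0}^{J-1}\tau^p\,y_{v_{i,p}}(qe^{\tau})\pmod{\tau^J}.
\label{eq10}
\end{equation}
These families form a complex space of dimension $M=NJn.$

\begin{lemma}\label{l7}
Let $\varrho=J/8$ and let $n$ be divisible by $16.$ There is a complex subspace of families $\mathbf v,$ of dimension at least $M/8,$ on which
$$
\|L(\eta(\mathbf v))\|\le\exp\Bigl(-\frac{\lambda M^2}{512\kappa}+O(n)\Bigr)\|\mathbf v\|.
$$
\end{lemma}

\begin{proof}
Let $G(t)\in\mathcal V_{\C}\otimes\C(t)$ be the function that vanishes at infinity, has poles only at $q,\ldots,q^n,$ and is such that
$$
tG(t)-\sum_{p=0}^{J-1}\tau^{p-J}\sigma^{1-i}v_{i,p}
$$
is regular at $\tau=0$ when $t=q^ie^{\tau}.$ We write $G(t,\xi)$ for the value of the function $G(t)\in\mathcal V_{\C}$ at a point $\xi.$ By (\ref{eq04}) and (\ref{eq09}),
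$$
L_h(\eta(\mathbf v))(x,\gamma)=\sum_{i=1}^n\res_{t=q^i}\,t^h\Bigl((xG(t))^+(t)+\gamma(G(t))\Bigr).
$$

First we require that $G(t)=O(t^{-K-1})$ at infinity. Since $K=Jn/4,$ this amounts to $NK=M/4$ linear conditions. For $h<K$ the terms containing $\gamma$ then sum to zero. Also $t^{h+1}G(t,\xi)/(\xi-t)=O(t^{-2}),$ so the residues of this function at the points $q^i$ sum to $\xi^{h+1}G(\xi,\xi).$ By (\ref{eq06}), we obtain
\begin{equation}
L_h(\eta(\mathbf v))(x,\gamma)=\frac1{2\pi\mathrm{i}}\int_{|\xi|=|q|^{1/2}}x(\xi)\,G(\xi,\xi)\,\xi^h\,d\xi.
\label{eq11}
\end{equation}

Now let $\Pi(t)=\prod_{i=1}^n(t-q^i)^J,$ and let $v_1,\ldots,v_N$ be a basis of $\mathcal V.$ Then
$$
f(\xi):=\theta(\xi)^{\kappa}\,\Pi(\xi)\,G(\xi,\xi)=\sum_{\nu=1}^Np_\nu(\xi)\,\theta(\xi)^{\kappa}v_\nu(\xi)
$$
with polynomials $p_\nu$ of degree less than $Jn.$ The function $G$ is a combination of the fractions $q^{i(k-1)}(t-q^i)^{-k},$ $1\le k\le J,$ with coefficients of norm at most $n^{O(1)}\|\mathbf v\|.$ Hence the coefficients of the $p_\nu$ are at most $e^{O(n)}\|\mathbf v\|$ in modulus.

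Put $T=M/16.$ Our second requirement is that the Laurent coefficients of $f$ with indices $-T\le l<T+Jn$ vanish. Since $N\ge2,$ this adds at most $M/8+M/2$ conditions, and a subspace of dimension at least $M/8$ remains. On the circle in (\ref{eq11}) we have $|\theta^{\kappa}\Pi|^{-1}\le e^{O(n)}.$ The assertion now follows from Lemma \ref{l4} and (\ref{eq11}).
\end{proof}

\section{Proof of Theorem 1}

In this section $c_1,c_2,\ldots$ are positive constants depending only on $q$ and $\K.$

\begin{lemma}\label{l8}
For every $J\ge1$ and every $\K$-space $\Omega\subset\C$ of finite dimension $\omega\ge1,$
$$
D=\dim\Omega\mathcal M_{3J}\mathcal L_{5J}\ge c_1\min\bigl(J\omega,\;J^2\sqrt{\omega}\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $17D\le J\omega.$ Take $\kappa=\lfloor J\omega/(17D)\rfloor$ in the construction of Section 4. Then $1\le\kappa\le J,$ because $D\ge\omega,$ and $\kappa\ge J\omega/(34D).$

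By Lemma \ref{l5}, for $v$ in a basis of $\mathcal V$ the class of $y_v(qe^{\tau})$ modulo $\tau^J$ lies in $V_J\otimes\mathcal P.$ Expand these $N$ elements in a basis of $\mathcal P,$ and let $H\subset V_J$ be the submodule generated by their $ND$ components. Then $\dim H\le NJD,$ and $H_{\C}$ contains all the vectors (\ref{eq10}).

Lemma \ref{l1} with $\varrho=J/8$ gives a stable subspace $V^0$ with
$$
\dim V^0\le8ND\le16\kappa JD<J^2\omega
$$
such that the image $\overline H$ of $H$ modulo $V^0$ is $\varrho$-sparse. By Lemma \ref{l6}, $y_v(q)\notin V^0_{\C}$ for every $v\ne0.$ Considering the least $p$ with $v_{i,p}\ne0$ in (\ref{eq10}), we see that the map $(v_{i,p})_p\mapsto\eta_i\bmod V^0$ is injective. This map does not depend on $i$ or $n.$ So the estimate of Lemma \ref{l7} holds in the system $V/V^0$ on a subspace of $\overline H_{\C}^{\,n}$ of dimension at least $M/8.$

We apply Lemma \ref{l3} with
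$$
a=2J,\qquad\alpha=\frac{NJ}{8},\qquad\chi=\frac{\lambda N^2J^2}{512\kappa}
$$
and get $\chi\le10h_qJD.$ Since $N\ge\kappa J,$ it follows that
$$
D\ge c_2\kappa J^3\ge\frac{c_2J^4\omega}{34D},
$$
which proves the lemma.
\end{proof}

To prove (\ref{eq02}) we may suppose that $S\ge5.$ Denote the left-hand side of (\ref{eq02}) by $d,$ and take $J=\lfloor S/5\rfloor,$ $\Omega=\mathcal M_W.$ There are numbers $\xi_1,\ldots,\xi_d$ such that
$$
\Omega\mathcal M_{3J}\mathcal L_{5J}\subset\mathcal M_{3W}+\xi_1\mathcal M_{2W}+\cdots+\xi_d\mathcal M_{2W}.
$$
By (\ref{eq01}) and Lemma \ref{l8},
$$
(d+1)W^3\ge c_3\min\bigl(SW^3,\;S^2W^{3/2}\bigr)=c_3S^2W^{3/2},
$$
which is (\ref{eq02}).

To prove (\ref{eq03}), take $\Omega=\mathcal A_J.$ Then $\Omega\mathcal M_{3J}\mathcal L_{5J}\subset\mathcal A_{9J}.$ For $u(J)=J^{-4}\dim\mathcal A_J,$ Lemma \ref{l8} gives
$$
u(9J)\ge c_4\min\bigl(Ju(J),\sqrt{u(J)}\bigr)\ge\min\bigl(u(J),c_4^2\bigr)\qquad\text{if}\quad J\ge1/c_4.
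$$
So $u$ is bounded away from zero along a geometric progression with ratio $9.$ Since $\dim\mathcal A_S$ is non-decreasing, (\ref{eq03}) follows, and Theorem \ref{t1} is proved.

For Corollary \ref{c1}, let $\varepsilon<1/3$ and $W=S^{4/3-\varepsilon}.$ If the corollary were false, then by Ramanujan's theorem the left-hand side of (\ref{eq02}) would stay bounded as $S\to\infty.$ The right-hand side, however, tends to infinity.

\section{Proof of Theorem 2}

Fix an integer $m>k_0+6,$ and let $J$ be large in terms of $m.$ In this section the constants in $\ll$ and $\gg$ depend only on $q,$ $\K,$ $k_0$ and $m.$ Let $\mathfrak m$ be the maximal ideal of $\K[[x_1,\ldots,x_m]],$ and put
$$
A(t)=1+x_1\ell_1(t)+x_2\ell_1(t)^2+\cdots+x_m\ell_1(t)^m,\qquad\ell_1(t)=\frac{t}{(1-t)^2}.
$$
The identity $\delta^2(\ell_1^{\,l})=l^2\ell_1^{\,l}+2l(2l+1)\ell_1^{\,l+1}$ shows that $\ell_1^{\,l}$ is a rational combination of $\ell_1,\ell_3,\ldots,\ell_{2l-1}.$ Therefore,
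$$
\log A(t)=\sum_{j=1}^{\infty}p_j\,\ell_{2j-1}(t),\qquad p_j\in\mathfrak m^{\lceil j/m\rceil}.
$$
Multiplication by $A(t)$ makes the ring
$$
V=\K[[x_1,\ldots,x_m]]/(\mathfrak m^J,p_1,\ldots,p_{k_0})
$$
a system of degree $2m,$ whose stable subspaces are the ideals. The quotient by $p_1,\ldots,p_{k_0}$ alone has Krull dimension at least $m-k_0,$ so its Hilbert--Samuel function gives
\begin{equation}
\dim V\gg J^{m-k_0}.
\label{eq12}
\end{equation}

The $V_{\C}$-valued function $Y(t)=\prod_{j\ge0}A(q^jt)^{-1}$ is holomorphic and invertible for $|t|<1.$ It satisfies $Y(qt)=A(t)Y(t)$ and
\begin{equation}
Y(qe^{\tau})=\exp\Bigl(-\sum_{j>k_0}\sum_{p\ge0}p_j\,\zeta_q(2j+p)\frac{\tau^p}{p!}\Bigr).
\label{eq13}
\end{equation}
Since $A(1/t)=A(t),$ the product
\begin{equation}
Z(t)=\prod_{j\in\Z}A(q^jt)=\frac{A(t)}{Y(qt)Y(q/t)}=\frac1{Y(t)Y(q/t)}
\label{eq14}
\end{equation}
is invariant under $t\mapsto qt$ and $t\mapsto1/t.$ Its poles lie in $q^{\Z}$ and have order at most $2m.$ For $0\le l\le m$ let $Z_l$ be the coefficient of $\tau^{-2l}$ in $Z(e^{\tau}).$ Since an elliptic function without poles is constant, all values of $Z$ lie in the complex span of $Z_0,\ldots,Z_m.$

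\begin{lemma}\label{l9}
If $w$ is a monomial in $Z_0,\ldots,Z_m,$ then the class of $wY(qe^{\tau})$ modulo $\tau^J$ belongs to $V_J\otimes\mathcal Z_{5mJ}.$
\end{lemma}

\begin{proof}
By (\ref{eq13}), the coefficient of $\tau^p$ in $Y(qe^{\tau})^{\pm1}-1$ lies in $\sum_{i\ge1}\mathfrak m^iV\otimes\mathcal Z_{2mi+p}.$ Only the coefficients with $p\le2m$ enter $Z_0,\ldots,Z_m.$ So these elements, and hence $w,$ lie in the ring $\sum_{i\ge0}\mathfrak m^iV\otimes\mathcal Z_{4mi}.$ It remains to use $\mathfrak m^JV=0.$
\end{proof}

In the next lemma $V$ may be replaced by any non-zero quotient ring.

\begin{lemma}\label{l10}
Let $0<\beta\le1,$ and let $\mathcal W,\mathcal W'$ be complex subspaces of $V_{\C}$ such that
$$
\dim\mathcal W=N\ge1,\qquad\dim\mathcal W'\le(1+\beta)N,\qquad Z(t)\mathcal W\subset\mathcal W'\quad(t\notin q^{\Z}).
$$
Let $\mathcal E$ be the $\C[\tau]$-module generated by $Z(-1)\mathcal W\,Y(qe^{\tau})$ modulo $\tau^J.$ Take $\varrho=1$ and $J\ge16.$ Then for large $n$ there is a complex subspace of $\mathcal E^n$ of dimension at least $NJn/8$ on which
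$$
\|L(\eta)\|\le\exp\Bigl(-\frac{\lambda Jn^2}{16m\beta^2}+O(n)\Bigr)\|\eta\|.
$$
\end{lemma}

\begin{proof}
Since $Z(-1)$ and $Y$ are invertible, $\mathcal E^n$ has dimension $M=NJn.$ Let $g=\sum_{h<K}g_ht^h,$ where $K=2n$ and the $g_h$ are linear forms on $V_{\C}.$ For $w\in V_{\C}$ put
$$
F_w(t)=\sum_{h<K}t^hg_h\bigl(wY(t)\bigr).
$$
We have $A_i(\tau)Y(qe^{\tau})=Y(q^ie^{\tau}).$ So the transpose of the restriction of $L$ to $\mathcal E^n$ sends $g$ to the first $J$ Taylor coefficients of the functions $F_w(q^ie^{\tau}),$ where $1\le i\le n$ and $w\in Z(-1)\mathcal W.$ A matrix and its transpose have the same non-zero singular values. It is therefore enough to prove the stated bound for the transpose, on a subspace of codimension at most $7M/8.$

Choose a basis $w_1,\ldots,w_N$ of $\mathcal W,$ and complete the vectors $Z(-1)w_\nu$ to a basis of $\mathcal W'$ by $b_1,\ldots,b_{N'},$ where $N'\le\beta N.$ Let $\mathbf F,$ $\mathbf F'$ and $\mathbf F^-$ be the columns with entries
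$$
F_{Z(-1)w_\nu},\qquad F_{b_\nu},\qquad\sum_{h<K}t^hg_h\bigl(w_\nu Y(q/t)^{-1}\bigr),
$$
respectively. Expanding $Z(t)w_\nu$ in the basis of $\mathcal W'$ and using (\ref{eq14}), we obtain
\begin{equation}
\mathbf F^-(t)=B(t)\mathbf F(t)+B'(t)\mathbf F'(t),\qquad |q|<|t|<1.
\label{eq15}
\end{equation}
Here $B$ and $B'$ are matrices of elliptic functions, independent of $n$ and $g,$ and $B(-1)$ is the identity. Hence we can fix a circle $|t|=r_0,$ with $|q|<r_0<1,$ on which $B$ is invertible.

We use $L^2$ norms on this circle and denote by $\pi_+$ the projection onto the non-negative powers of $t.$ A block Toeplitz operator with continuous invertible symbol is Fredholm \cite{gk}. So the operator $\mathbf F\mapsto\pi_+(B\mathbf F)$ is bounded below on a fixed subspace of finite codimension in the Hardy space of the disc. Further, $\mathbf F^-$ is holomorphic for $|t|>|q|$ and is $O(t^{K-1})$ at infinity, so $\pi_+\mathbf F^-$ is a polynomial of degree less than $K.$ By imposing $NK+O(1)$ linear conditions on $g,$ we can make $\pi_+\mathbf F^-=0$ and place $\mathbf F$ in that subspace. Then (\ref{eq15}) yields
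\begin{equation}
\|\mathbf F\|=O(\|\mathbf F'\|).
\label{eq16}
\end{equation}

Next put $\kappa=2mJ$ and $\Theta(t)=\prod_{j\ge0}(1-q^jt)^{\kappa}.$ Since $(1-t)^{\kappa}A(t)^{-1}$ is a polynomial of degree at most $\kappa,$ the coordinates of $\Theta Y$ are entire functions of type $\kappa.$ Let $T=\lfloor Jn/(2\beta)\rfloor,$ and require that the first $K+T$ Taylor coefficients of each entry of $\Theta\mathbf F'$ vanish. By Lemma \ref{l4},
$$
\|\mathbf F'\|\le\exp\Bigl(-\frac{\lambda Jn^2}{16m\beta^2}+O(n)\Bigr)\|g\|.
$$
By (\ref{eq16}) and Cauchy's inequality, the same bound holds for the first $J$ Taylor coefficients of $\mathbf F(q^ie^{\tau}).$ The total number of conditions is at most
$$
NK+\beta N(K+T)+O(1)\le4Nn+M/2+O(1),
$$
which is less than $7M/8$ for large $n.$
\end{proof}

We can now bound $D=\dim\mathcal Z_{5mJ}$ from below. We may assume that $D\le J^3.$ Put
$$
b=\bigl\lfloor J^{1-(k_0+6)/m}\bigr\rfloor.
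$$
For each monomial $w$ of degree at most $b$ in $Z_0,\ldots,Z_m,$ expand $wY(qe^{\tau})$ in a basis of $\mathcal Z_{5mJ},$ as Lemma \ref{l9} allows. Let $H\subset V_J$ be the submodule generated by all the components. By (\ref{eq12}),
$$
\dim H\le(b+1)^{m+1}JD\le2^{m+1}J^{m-k_0-1}<\dim V.
$$
So Lemma \ref{l1} with $\varrho=1$ provides a proper ideal modulo which $H$ is $1$-sparse. From now on we work in the corresponding non-zero quotient ring.

Let $\mathcal W_k$ be the complex span of the monomials of degree exactly $k$ in $Z_0,\ldots,Z_m.$ Then $Z(t)\mathcal W_k\subset\mathcal W_{k+1},$ and $1\le\dim\mathcal W_k\le(k+1)^m$ because $Z(-1)$ is invertible. As in F{\o}lner's argument for groups of polynomial growth, there is an index $k<b$ with
$$
\dim\mathcal W_{k+1}\le(1+\beta)\dim\mathcal W_k,\qquad\beta=(b+1)^{m/b}-1\ll\frac{\log J}{b}.
$$
For large $J$ we have $\beta\le1,$ and Lemma \ref{l10} applies to $\mathcal W=\mathcal W_k,$ $\mathcal W'=\mathcal W_{k+1}.$

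Choose a basis of $\mathcal W_{k+1}$ consisting of monomials $w,$ and let $H'$ be the submodule generated by the components of the corresponding elements $wY(qe^{\tau}).$ Then $H'$ is $1$-sparse, $\dim H'\le2NJD$ and $\mathcal E\subset H'_{\C}.$ Lemma \ref{l3} with $a=2m,$ $\alpha=NJ/8$ and $\chi=\lambda J/(16m\beta^2)$ gives
$$
\dim\mathcal Z_{5mJ}=D\gg\frac{J}{\beta^2}\gg\frac{J^{3-2(k_0+6)/m}}{\log^2J}.
$$
Taking $m>2(k_0+6)/\varepsilon$ and $J=\lfloor S/(5m)\rfloor,$ we obtain Theorem \ref{t2}.

Finally, suppose that Corollary \ref{c2} fails for some $\varepsilon<1/2.$ Then there is a $k_0$ such that every $\zeta_q(k)$ with $k\ge k_0,$ even or odd, is a polynomial in $Q,R$ over $\K$ of weight at most $k^{3/2-\varepsilon}.$ Every element of $\mathcal Z_S$ is then such a polynomial of weight at most $S^{3/2-\varepsilon}.$ Hence $\dim\mathcal Z_S\ll S^{3-2\varepsilon},$ which contradicts Theorem \ref{t2}.

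\end{document}
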